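\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}

\title{Irrational rays on blown-up toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find infinitely many toric surfaces whose blowup at a general point, with weights $(1,2)$ and a transcendental tangent direction, has an irrational Seshadri constant. The cone of curves of such a blowup is not closed. The same question for the ordinary blowup remains open. We prove that it cannot be settled by an isotrivial degeneration, or by passing to a Newton-Okounkov body other than the tautological ones.
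\end{abstract}
\maketitle

\section{Introduction}

A rational polygon $\Delta\subseteq\RR^2$ defines a toric surface $X_\Delta$ and an ample class $H$ with $H^2=2\operatorname{Area}(\Delta)$. Let $X$ be a blowup of $X_\Delta$, possibly weighted, at the identity point $e$ of the torus, and let $E$ be the exceptional curve. The largest $\epsilon$ for which $H-\epsilon E$ is nef is the Seshadri constant of the blowup. This article asks whether $\epsilon$ can be irrational. If it is, then $H-\epsilon E$ has self-intersection zero and no curve lies on its ray.

Write $s,t$ for the coordinates of the torus. For $\xi\in\CC$, let $\ord_\xi$ be the monomial valuation at $e=(1,1)$ with
\[ \ord_\xi(s-1)=1,\qquad \ord_\xi\big(t-1-\xi(s-1)\big)=2. \]
It defines a blowup with weights $(1,2)$ and $E^2=-1/2$.

\begin{theorem}\label{thm-main}
Let $n\geq5$ be odd, and let $\Delta$ be the parallelogram with vertices
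\[ (0,0),\ (n-4,0),\ (2n-6,n),\ (n-2,n). \]
Let $X$ be the weighted blowup of $X_\Delta$ defined by $\ord_\xi$, where $\xi$ is any transcendental number. Then the class
\[ \gamma=H-2\sqrt{n(n-4)}\,E \]
has self-intersection zero and is positive on every curve. In particular, the Seshadri constant is irrational and the cone of curves of $X$ is not closed.
\end{theorem}

In terms of equations, a nonzero Laurent polynomial $f$ supported in $k\Delta$ satisfies $\ord_\xi f<2k\sqrt{n(n-4)}$, and the constant is sharp.

The theorem falls short of the problem that motivates it, which concerns the ordinary blowup. Kurano and Matsuoka \cite{KM} conjectured that the blowups of certain weighted projective planes, such as $\PP(9,10,13)$, contain no negative curve besides $E$. Their Seshadri constants would then be irrational. Gonz\'alez Anaya, Gonz\'alez and Karu \cite{GGK} found triangles for which the ordinary blowup has no such curve, but in their examples the Seshadri constant is rational. We do not decide whether an ordinary blowup of a toric surface can have an irrational Seshadri constant.

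Irrational Seshadri constants on other surfaces were found recently by two methods. The first is the reflection method of Dionne and Roth \cite{DR}, which rests on an estimate of Petrakiev \cite{Petrakiev}. Laface and Ugaglia \cite{LU} carried it out for very general orbits of a dihedral group of order $10$ on $\PP^1\times\PP^1$. Malara, Merta, Szpond and Zieli\'nski \cite{MMSZ} extended this to order $2n$ for every odd $n\geq 5$. In toric terms, these results concern two very general points on the surfaces of Theorem~\ref{thm-main}. Our theorem says that the constant does not drop when the two points collide, so that one point and one transcendental parameter suffice. Its proof follows the plan of \cite{LU,MMSZ}, with both computations redone for infinitely near points.

The second method is OpenAI's proof of Nagata's conjecture and its extension to all polarized surfaces \cite{OpenAI1,OpenAI2}. It also applies to very general weighted blowups whose weights have a large ratio \cite{Tevelev,Ito26}. As Ito explains in \cite{Ito26}, it replaces the surface by a sequence of Newton-Okounkov bodies and uses the inequality
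\begin{equation}\label{eq-Ito}
\epsilon\geq\epsilon(\Delta_\nu)
\end{equation}
of \cite{Ito13} at each step. Here $\Delta_\nu$ is the body of a valuation $\nu$, and $\epsilon(\Delta_\nu)$ is the Seshadri constant of its monomial linear series. Restricting to a one-parameter subgroup shows that $\epsilon(\Delta_\nu)$ is at most the lattice width of $\Delta_\nu$.

Both methods move the blown-up points, whereas the ordinary blowup of $X_\Delta$ has no moduli. Our other two results show that this is a real obstacle. The first treats all valuations $\nu$ that are monomial on some birational model, including all flag valuations; see Section~\ref{sec-5} for the definition.

\begin{theorem}\label{thm-bodies}
Let $\Delta$ be a rational polygon, and suppose that the ordinary blowup of $X_\Delta$ at $e$ has irrational Seshadri constant $\epsilon$. Then $\Delta_\nu$ has lattice width less than $\epsilon$, unless $\nu$ is toric or refines the multiplicity at a point of the torus.
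\end{theorem}

In the two excluded cases the body is $\Delta$ itself or an infinitesimal Newton-Okounkov body, and one is back at the original problem. In all other cases (\ref{eq-Ito}) is strict.

One may also degenerate the blown-up surface to a reducible one, or reduce it modulo a prime as in \cite{GGK}. Let $Y$ be a smooth projective surface. By an \emph{irrational Seshadri class} on $Y$ we mean a nef class $\gamma=H-\epsilon E$ with $\gamma^2=0$, where $\epsilon$ is irrational and $H,E$ are rational classes with $H^2>0$ and $H\cdot E=0$.

\begin{theorem}\label{thm-models}
Let $\gamma$ be an irrational Seshadri class on $Y$.
\begin{enumerate}
\item Let $(B,0)$ be a smooth pointed curve, and let $\cY\to Y\times B$ be a projective birational morphism from a smooth threefold that is an isomorphism over $B\smallsetminus\{0\}$. Let $V$ be an $\RR$-divisor supported on the fiber $\cY_0$. If $\gamma+V$ is nef on $\cY_0$, then $V$ is a multiple of $\cY_0$.
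\item Let $Y$ be the generic fiber of a flat projective scheme over a discrete valuation ring. If $\gamma$ extends to an $\RR$-Cartier class that is nef on the special fiber, then this class spans an irrational ray on some component of that fiber.
\end{enumerate}
\end{theorem}

Thus a surface with an irrational Seshadri class has no nontrivial isotrivial degeneration on which the class stays nef. A reduction modulo $p$ can keep it nef only by producing an irrational nef ray in characteristic $p$. In particular, the limit class cannot be given by fibrations on all components.

The article is organized as follows. In Section~\ref{sec-2} we pass to a cover of $X$ and construct an irrational nef class for $\xi=0$. Section~\ref{sec-3} computes the normal bundle of a curve that disappears when $\xi$ moves. In Section~\ref{sec-4} we reflect the class in this curve and obtain Theorem~\ref{thm-main}. Section~\ref{sec-5} is independent of the others and proves Theorems~\ref{thm-bodies} and~\ref{thm-models}.

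The ground field is $\CC$, except in Theorem~\ref{thm-models}(2). We use the same letter for a class and its pullbacks.

\section{The surfaces $Y(w,\lambda)$}\label{sec-2}

Fix an odd integer $n\geq5$, and let $x,y$ be affine coordinates on $\PP^1\times\PP^1$. Let $0<w<n$ be coprime to $n$, and let $\lambda\in\CC$. Blow up the $n$ points $(\zeta,\zeta^w)$ with $\zeta^n=1$. On each exceptional curve, blow up the point given by the direction $dy/y=\lambda\,dx/x$. We call the resulting surface $Y(w,\lambda)$.

Let $H_1$ and $H_2$ be the classes of the fibers of $x$ and $y$, and let $F$ be the sum of the $2n$ total exceptional classes. Then
\[ H_1\cdot H_2=1,\qquad F^2=-2n,\qquad K=-2H_1-2H_2+F. \]

\subsection{A de Jonqui\`eres transformation.}
The next lemma is the analogue of \cite[Lemma~1.1]{LU} for infinitely near points.

\begin{lemma}\label{lem-dJ}
If $\lambda\notin\{w,w-n\}$, there is an isomorphism
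\[ \psi:Y(w,\lambda)\to Y(w,2w-n-\lambda) \]
with $\psi^*H_1=H_1$, $\psi^*H_2=nH_1+H_2-F$ and $\psi^*F=2nH_1-F$.
\end{lemma}

\begin{proof}
Put $s=x^n$, $t=yx^{-w}$ and $\kappa=(\lambda-w)/n$, so that $\kappa\neq0,-1$. The centers are the points $s=t=1$ with the direction $dt=\kappa\,ds$. Define $\psi(x,y)=(x,y')$, where
\[ y'=\frac{(1+\kappa-\kappa x^n)\,y-x^w}{x^{n-w}\,y+\kappa-(1+\kappa)x^n}. \]
This is a M\"obius transformation in $y$ with coefficients of degree at most $n$ in $x$. Its determinant is $\kappa(1+\kappa)(x^n-1)^2$, which has degree $2n$. Hence $\psi$ is an isomorphism away from the fibers $x^n=1$, including over $x=\infty$.

Put $t'=y'x^{-w}$ and $\kappa'=-1-\kappa$. Near a fiber $x^n=1$, the function $u=s-1$ is a coordinate on the base, and
\[ \eta=ts+\kappa-(1+\kappa)s,\qquad \eta'=t's+\kappa'-(1+\kappa')s \]
are affine fiber coordinates on the source and the target. The curves $\eta=0$ and $\eta'=0$ pass through $(1,1)$ with slopes $\kappa$ and $\kappa'$. Substituting the formula for $y'$ gives
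\[ \eta\eta'=-\kappa(1+\kappa)u^2. \]
So the graph of $\psi$ is both the blowup of the ideal $(u^2,\eta)$ and the blowup of $(u^2,\eta')$. Its minimal resolution is therefore both $Y(w,\lambda)$ and $Y(w,\lambda')$, where $\lambda'=w+n\kappa'=2w-n-\lambda$.

The pencil defining $y'$ has bidegree $(n,1)$ and local base ideal $(u^2,\eta)$. This gives $\psi^*H_2$. Let $E_1,E_2$ be the total exceptional classes in one fiber. That fiber is a chain of three curves, with classes $H_1-E_1$, $E_1-E_2$ and $E_2$. The map to the target contracts the first two, so its total exceptional classes are $H_1-E_2$ and $H_1-E_1$. Summing over the $n$ fibers gives $\psi^*F$.
\end{proof}

\subsection{A nef class.}
Let $\alpha<\beta$ be the roots of $z^2-nz+n$, and put $Y_0=Y(n-2,n-2)$.

\begin{proposition}\label{prop-R}
The class $R=\alpha H_1+\beta H_2-F$ is nef on $Y_0$, and $R^2=K\cdot R=0$.
\end{proposition}

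\begin{proof}
The two equalities follow from $\alpha+\beta=\alpha\beta=n$.

Exchanging $x$ and $y$ identifies $Y(w,\lambda)$ with $Y(w',1/\lambda)$, where $ww'\equiv1\pmod n$. If $\lambda$ is real and $|\lambda|>1$, then $1/\lambda$ is not an integer, so Lemma~\ref{lem-dJ} applies after the exchange. Call the composite of the two maps a step. For $\lambda>1$, two steps act by
\[ (n-2,\lambda)\mapsto\Big(\frac{n-1}{2},\,-1-\frac1\lambda\Big)\mapsto\Big(n-2,\ n-4+\frac{\lambda}{\lambda+1}\Big). \]
The middle slope is less than $-1$ and the last is greater than $1$. We can therefore take infinitely many steps starting from $Y_0$.

Each step pulls classes back by the same isometry, which is the operator of \cite{DR}:
\[ T(H_1)=H_2,\qquad T(H_2)=H_1+nH_2-F,\qquad T(F)=2nH_2-F. \]
Thus $T^j(H_2)$ is nef on $Y_0$ for all $j\geq0$. The eigenvectors of $T$ are $R$, $K$ and $\overline R=\beta H_1+\alpha H_2-F$, with eigenvalues $\beta-1>1$, $1$ and $(\beta-1)^{-1}$. Hence
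\[ \lim_{j\to\infty}\frac{T^j(H_2)}{(\beta-1)^j}=\frac{H_2\cdot\overline R}{R\cdot\overline R}\,R=\frac{\beta}{n(n-4)}\,R, \]
and $R$ is nef.
\end{proof}

\section{The normal bundle $N$}\label{sec-3}

Let $\cY\to\mathbb A^1$ be the smooth family with fibers $Y_\xi=Y(n-2,\,n-2+n\xi)$. For $\xi=0$ the curve $y=x^{n-2}$ passes through all $2n$ centers. Its strict transform $\Gamma\subseteq Y_0$ is smooth and rational, with
\[ \Gamma=(n-2)H_1+H_2-F,\qquad\Gamma^2=-4,\qquad K\cdot\Gamma=2. \]

\begin{lemma}\label{lem-N}
The normal bundle $N$ of $\Gamma$ in $\cY$ is $\cO(-2)\oplus\cO(-2)$.
\end{lemma}

\begin{proof}
The bundle $N$ has rank $2$ and degree $-4$, so it suffices to prove $H^0(N(1))=0$.

Before blowing up, the normal bundle is $\cO(2n-4)\oplus\cO$. We write its sections as $f\,\partial_y+g\,\partial_\xi$. Put $u=x^n-1$. Near a point of $\Gamma$ with $u=0$, the threefold $\cY$ has coordinates $x,q,\xi$, where
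\[ y-x^{n-2}=x^{n-2}(\xi u+qu^2), \]
and $\Gamma$ is given by $q=\xi=0$. Differentiating in $q$ and $\xi$ identifies $N$ with the subsheaf of pairs $(f,g)$ such that
\[ f\equiv x^{n-2}u\,g\pmod{u^2}. \]

A section of $N(1)$ is a pair of polynomials satisfying this congruence, with $\deg f\leq2n-3$ and $\deg g\leq1$. Then $f=ua$, where $\deg a\leq n-3$ and $a\equiv x^{n-2}g\pmod u$. Both sides of the last congruence have degree less than $n$, so $a=x^{n-2}g$. The bound on $\deg a$ now forces $a=g=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-4}

Let $\sigma(D)=D+\frac12(D\cdot\Gamma)\Gamma$ be the reflection in $\Gamma$. The following argument is due to Petrakiev \cite{Petrakiev} and Dionne and Roth \cite{DR}. We repeat it in the form used in \cite{LU}.

\begin{lemma}\label{lem-reflect}
For transcendental $\xi$, the class $\sigma(R)$ is nef on $Y_\xi$.
\end{lemma}

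\begin{proof}
Let $C$ be an effective integral class on $Y_\xi$. It extends to a line bundle on $\cY$. The set of fibers on which it is effective is closed, is defined over $\overline\QQ$ and contains $\xi$, so it is all of $\mathbb A^1$. Choose an effective divisor in this class on the generic fiber, and let $\mu$ be the multiplicity of its closure along $\Gamma$.

The leading term of its equation is a nonzero section of
\[ \cO(C\cdot\Gamma)\otimes\operatorname{Sym}^\mu N^\vee=\cO(C\cdot\Gamma+2\mu)^{\oplus(\mu+1)}. \]
Hence $\mu\geq-\frac12C\cdot\Gamma$. The class $C-\mu\Gamma$ is effective on $Y_0$, so Proposition~\ref{prop-R} gives
\[ R\cdot C\geq\mu\,R\cdot\Gamma\geq-\tfrac12(R\cdot\Gamma)(C\cdot\Gamma). \]
This says that $\sigma(R)\cdot C\geq0$.
\end{proof}

Write $\sigma(R)=aH_1+bH_2-cF$. The coefficients $a,b,c$ are positive because $R\cdot\Gamma\geq0$. The class $\sigma(R)$ has self-intersection zero, and it is orthogonal to
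\[ \sigma(K)=K+\Gamma=(n-4)H_1-H_2. \]
So $ab=nc^2$ and $a=(n-4)b$. Therefore $\sigma(R)$ is a positive multiple of
\begin{equation}\label{eq-class}
n(n-4)H_1+nH_2-\sqrt{n(n-4)}\,F.
\end{equation}

Let the $n$-th roots of unity act on $\PP^1\times\PP^1$ by $(x,y)\mapsto(\zeta x,\zeta^{n-2}y)$. The quotient torus has coordinates $s=x^n$ and $t=yx^{2-n}$. The vertices of $\Delta$ correspond to the monomials $1$, $x^{n(n-4)}$, $x^{n(n-4)}y^n$ and $y^n$. Thus the quotient is $X_\Delta$, and $H$ pulls back to $n(n-4)H_1+nH_2$.

The quotient map is \'etale over $e$, and it takes the direction $\lambda=n-2+n\xi$ to the direction $dt=\xi\,ds$. The surface $X$ is the blowup of the ideal $\big((s-1)^2,\,t-1-\xi(s-1)\big)$, which becomes $\cO_X(-2E)$. We get a surjective morphism $Y_\xi\to X$ under which $2E$ pulls back to $F$. Hence $\gamma$ pulls back to the class (\ref{eq-class}), and $\gamma$ is nef with $\gamma^2=0$.

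The integer $n(n-4)$ lies strictly between $(n-3)^2$ and $(n-2)^2$, so it is not a square. A curve $C$ with $\gamma\cdot C=0$ would then satisfy $H\cdot C=E\cdot C=0$, which is impossible. Thus $\gamma$ is positive on every curve. It lies in the closure of the cone of curves because it is nef. It does not lie in the cone itself, because $\gamma^2=0$. \qed

\section{Degenerations without a parameter}\label{sec-5}

We start by showing that nothing effective can be removed from an irrational Seshadri class.

\begin{lemma}\label{lem-rigid}
Let $\gamma$ be an irrational Seshadri class, and let $D$ be an effective $\RR$-divisor. If $\gamma-D$ is pseudoeffective, then $D=0$.
\end{lemma}

\begin{proof}
Take the Zariski decomposition $\gamma-D\equiv P+D'$. Since $\gamma$ is nef and $\gamma^2=0$, it is orthogonal to $P$ and to every component of $D+D'$. The Hodge index theorem gives $P\equiv c\gamma$ for some $c$, so $D+D'\equiv(1-c)\gamma$. A curve orthogonal to $\gamma$ is orthogonal to $H$, because $\epsilon$ is irrational. Intersecting with $H$ gives $(1-c)H^2=0$. Thus the effective divisor $D+D'$ is numerically trivial, and so it is zero.
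\end{proof}

\subsection{Proof of Theorem~\ref{thm-bodies}.}
Let $Z_0$ be a toric resolution of $X_\Delta$. Let $x_i\in Z_i$, for $0\leq i\leq r$, be points such that $Z_{i+1}$ is the blowup of $x_i$ and $x_{i+1}$ lies over $x_i$. Let $B_i\subseteq Z_i$ be the union of the preimage of the toric boundary and the exceptional curves. Choose formal coordinates $y,z$ at $x_r$ with $B_r\subseteq\{yz=0\}$ near $x_r$, and choose a monomial order. The exponent of the least monomial of a power series defines a valuation
\[ \nu(f)=\big(i(f),j(f)\big)\in\ZZ^2. \]
These are the valuations in the theorem. By embedded resolution, they include the flag valuations on all birational models, up to a change of basis of $\ZZ^2$. We call $\nu$ toric if $x_0,\dots,x_r$ are all torus-fixed points. The body $\Delta_\nu$ is the closure of the set of points $\nu(f)/k$, where $f\neq0$ is supported in $k\Delta$.

A change of basis of $\ZZ^2$ does not affect the lattice width, so we may choose the presentation of $\nu$ with $r$ minimal. Suppose that $r>0$, and that $x_r$ lies on two components of $B_r$. Then, up to units and order, $(y,z)=(y',z'/y')$ for suitable coordinates $y',z'$ at $x_{r-1}$ with $B_{r-1}\subseteq\{y'z'=0\}$. The valuation is monomial in $y',z'$, contradicting minimality. The same argument rules out $r=1$ with $x_0$ in the torus, since a formal curve transverse to the exceptional curve maps to a smooth formal curve.

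Let $f\neq0$ be supported in $k\Delta$, and let $C_i\subseteq Z_i$ be the strict transform of its divisor on the torus. Suppose that $B_r=\{y=0\}$ near $x_r$. Then $f=y^af_0$, where $f_0$ is an equation of $C_r$. If $b$ is the order of $f_0(0,z)$, the monomial $y^az^b$ occurs in $f$. Since $i(f)\geq a$, the least monomial satisfies
\begin{equation}\label{eq-j}
0\leq j(f)\leq b=(C_r\cdot\{y=0\})_{x_r}.
\end{equation}
For $r>0$, the right side is at most $\mult_{x_{r-1}}C_{r-1}$, and so it is at most $\mult_{x_i}C_i$ for every $i<r$.

First assume that $x_0$ lies on the toric boundary and $\nu$ is not toric. Then $x_r$ lies on exactly one component of $B_r$, so (\ref{eq-j}) applies. Let $x_l$ be the first center that is not torus-fixed. It lies on a unique toric divisor $D\subseteq Z_l$, and
\[ j(f)\leq(C_l\cdot D)_{x_l}. \]
The last number is at most the lattice length of the face of the Newton polygon of $f$ corresponding to $D$. Let $h$ be the largest lattice length of a chord of $\Delta$ in the direction of that face. Then $0\leq j(f)\leq kh$, so $\Delta_\nu$ has lattice width at most $h$. The number $h$ is rational. For divisible $k$, the polygon $k\Delta$ supports a monomial times a power of a binomial with multiplicity $kh$ at $e$. Intersecting this curve with $\gamma=H-\epsilon E$ gives $\epsilon h\leq H^2=\epsilon^2$. Hence $h<\epsilon$.

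Now assume that $x_0$ lies in the torus and $\nu$ does not refine the multiplicity. After a translation, $x_0=e$. We claim that there are a point $x_1$ infinitely near to $e$ and a constant $c>0$, independent of $f$, such that the multiplicities $m_i=\mult_{x_i}C_i$ satisfy
\begin{equation}\label{eq-m}
m_0\geq j(f),\qquad m_0+m_1\geq(1+c)\,j(f).
\end{equation}
For $r\geq2$ this follows from (\ref{eq-j}), with $c=1$.

For $r=0$, the monomial order refines a nonzero weight with nonnegative entries. By assumption the two entries differ, so we may take the weight to be $(\theta,1)$ with $0\leq\theta<1$. Every monomial $y^az^b$ of $f$ then has $\theta a+b\geq j(f)$. Let $x_1$ be the tangent direction of $\{z=0\}$. We have $m_0=\min(a+b)$ and $m_0+m_1=\min(a+2b)$. This gives (\ref{eq-m}) with $1+c=\min(2,1/\theta)$.

Let $E'$ be the exceptional curve over $x_1$. By (\ref{eq-m}), the class $kH-j(f)E-c\,j(f)E'$ is effective. If the supremum of $j(f)/k$ were at least $\epsilon$, then $\gamma-c\epsilon E'$ would be pseudoeffective, contradicting Lemma~\ref{lem-rigid}. Since $j(f)\geq0$, the lattice width of $\Delta_\nu$ is less than $\epsilon$. \qed

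\subsection{Proof of Theorem~\ref{thm-models}.}
(1) Let $Z\subseteq\cY_0$ be the strict transform of $Y\times\{0\}$. After adding a multiple of $\cY_0$, we may assume that $V$ has coefficient zero along $Z$. Then $V$ is exceptional and relatively nef over $Y\times B$. The negativity lemma \cite[Lemma~3.6.2]{BCHM} says that for such a divisor $-V$ is effective.

Suppose that $V\neq0$. The fibers of $\cY\to Y\times B$ are connected. A fiber that meets the support of $V$ must lie in it, since otherwise it would contain a curve on which $V$ is negative. Every fiber over $Y\times\{0\}$ meets $Z$, so the support of $V$ meets $Z$. Thus $-V$ restricts to a nonzero effective divisor $D$ on a resolution of $Z$. On this resolution $\gamma$ is an irrational Seshadri class and $\gamma-D$ is nef. This contradicts Lemma~\ref{lem-rigid}.

(2) Let $G$ be the extension of $\gamma$, and let $\sum m_ZZ$ be the cycle of the special fiber. The numbers $G^2\cdot Z$ are nonnegative and $\sum m_Z\,G^2\cdot Z=\gamma^2=0$, so each of them vanishes.

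Suppose that $G|_Z\equiv c_ZD_Z$ for every $Z$, with $c_Z\in\RR$ and $D_Z$ a rational class. We may take $D_Z^2=0$. Choose a $\QQ$-linear map $\ell:\RR\to\QQ$ with $\ell(1)=1$ and $\ell(\epsilon)=0$. Applying $\ell$ to the coefficients of $G$ gives a rational class $G'$, which restricts to $H$ on $Y$ and to $\ell(c_Z)D_Z$ on $Z$. Then
\[ H^2=\gamma\cdot H=\sum m_Z\,G\cdot G'\cdot Z=0, \]
a contradiction. \qed

\end{document}
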